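\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\backslash}
\newcommand{\cosmu}{\mathbf{cos}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title[The arithmetic Kuznetsov formula on $GL(3)$]{The arithmetic Kuznetsov formula on $GL(3)$:\\ A direct proof of the Whittaker case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttcane's arithmetic Kuznetsov formula expresses a smooth sum of long-element $SL(3,\Z)$ Kloosterman sums, for one choice of signs, through the automorphic forms of weights zero and one.
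We prove it without spectral Kuznetsov formulae, differential equations or Whittaker inversion.
Parseval's identity reduces the formula to one absolutely convergent integral over $\R^3$, and Euler's gamma and beta integrals evaluate it.
The same calculation gives the weight-zero term, the weight-one term and the vanishing of all higher weights.
It also corrects three numerical constants in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Kuznetsov \cite{Kuz} found cancellation in sums of classical Kloosterman sums by rewriting them, with an arbitrary smooth weight, as sums over automorphic forms.
The Kloosterman sums of $SL(3,\Z)$ were worked out by Bump, Friedberg and Goldfeld \cite{BFG}, and the first exact formula of this kind for them is due to Buttcane \cite{ArithI}.
It concerns the long Weyl element and indices with $m_1n_2,m_2n_1>0$.
Its kernel is the spherical Whittaker function at twice the spectral parameter, and only forms of minimal weight zero or one contribute.

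We know of two proofs.
The first \cite{ArithI} adds the spectral Kuznetsov formulae of weights zero and one \cite{Spectral,WeylI} so that the unwanted Weyl elements and signs cancel, and then applies Wallach's inversion theorem.
The two spectral formulae rest in turn on Stade's formula in each weight, on the continuation of oscillatory integrals, and on solving the differential equations of the kernels.
The second proof \cite{ArithII} covers all signs.
It avoids the spectral formulae by using a test function supported on the big Bruhat cell, an idea of Cogdell and Piatetski-Shapiro \cite{CPS} that Ye \cite{Ye} carried to $GL(n)$.
To identify the spectral side, it draws on the proof of a Bessel expansion theorem, which uses Wallach's theorem for the whole spectrum, bounds for Whittaker and Bessel functions, and the kernels computed in the earlier papers.

We also use the test function of Cogdell and Piatetski-Shapiro, but we compute the spectral side directly.
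Each representation contributes its Bessel distribution, in the sense of Gelfand--Kazhdan and Shalika \cite{Shalika}.
For a principal series this is a composition of two Jacquet integrals, and the obstacle is that they converge in opposite Weyl chambers.
Our observation is that integrating over the torus first removes the obstacle.
The inner integral then continues to converge a fixed distance into the chamber where the outer one converges.
There the Bessel distribution is an ordinary Lebesgue integral, whose variables are separated by the substitution $x_3=tx_1x_2$.
The result is entire in the spectral parameters, and so applies to every generic representation at once.

The oscillatory integral that we regularize was proposed as a formula for Bessel functions by Buttcane \cite{Bessel}, who also formulated the principle that higher weights should follow from the principal series by continuation.
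Kim \cite{Kim} has recently proved its conditional convergence on $GL(n)$ by van der Corput estimates, and derived Mellin--Barnes representations for tempered parameters.
Our use of the beta integral parallels the classical evaluation of the Mellin transform of the Whittaker function \cite{Bump} and the double-Bessel integrals of \cite{BB}.
None of these results is needed below.
What we quote is the general theory of Whittaker functionals, the spectral decomposition, and the usual conversion of Fourier coefficients into Hecke eigenvalues and $L$-values.
These are stated in Sections \ref{sect:PS} and \ref{sect:Spectral}.

\section{Results}
\label{sect:Results}

Let $G=PGL(3,\R)$ and $\Gamma=PGL(3,\Z)\cong SL(3,\Z)$.
Let $U$ be the upper unipotent subgroup and $Y\cong(\R^\times)^2$ the diagonal subgroup, with identity component $Y^+$.
We write their elements, and the long Weyl element, as
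\[ x=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad
y=\begin{pmatrix}y_1y_2\\&y_1\\&&1\end{pmatrix},\qquad
w=\begin{pmatrix}&&1\\&1\\1\end{pmatrix}. \]
Put $e(t)=e^{2\pi it}$, $\psi_m(x)=e(m_1x_1+m_2x_2)$ and $\psi=\psi_{(1,1)}$.
A pair $m$ of non-zero integers is also regarded as an element of $Y$, so that $\psi_m(x)=\psi(mxm^{-1})$.
For $c\in\N^2$, set $c^*=\diag(1/c_2,c_2/c_1,c_1)$ and
\[ S_{w_l}(\psi_m,\psi_n,c)=\sum_{\substack{bc^*wb'\in U(\Z)\bs\Gamma/U(\Z)\\ b,b'\in U}}\psi_m(b)\psi_n(b'). \]
In the Pl\"ucker coordinates of \cite{BFG}, this is the sum $S(-n_2,-n_1,m_1,m_2;c_1,c_2)$ of \cite{ArithI}: the matrix $bc^*wb'$ has bottom row $(c_1,-B_1,-C_1)$, and its last two rows have minors $(-c_2,B_2,C_2)$.

\subsection{The arithmetic Kuznetsov formula}
Let $\mathcal{S}_3^d$ contain one Hecke eigenform from each cuspidal representation of $\Gamma\bs G$ of minimal weight $d$.
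Let $\mathcal{S}_2^0$ and $\mathcal{S}_2^1$ be Hecke bases of the even and the odd Maass cusp forms for $SL(2,\Z)$.
Their spectral parameters are denoted by $\mu_\varphi\in\C^3$ and $\pm\mu_\phi\in i\R$.
The Hecke eigenvalues of the cusp forms and of the maximal and minimal parabolic Eisenstein series are $\lambda_\varphi(m)$, $\lambda_\phi(m,r)$ and $\lambda_E(m,\mu)$.
Section \ref{sect:Spectral} recalls the conventions.
We write $L(\Ad^2\varphi,s)=L(\varphi\times\bar\varphi,s)/\zeta(s)$, and likewise for $\phi$.
Throughout, $\mu_1+\mu_2+\mu_3=0$ and $d\mu=d\mu_1\,d\mu_2$.
Following \cite{ArithI}, put
\begin{align*}
\mathcal{C}^d(F)&=\frac{2\pi}{3}\sum_{\varphi\in\mathcal{S}_3^d}F(\mu_\varphi)\frac{\overline{\lambda_\varphi(m)}\lambda_\varphi(n)}{L(\Ad^2\varphi,1)},\\
\mathcal{E}^d_{\max}(F)&=\frac{1}{2i}\sum_{\phi\in\mathcal{S}_2^d}\int_{\Re(r)=0}\frac{F(\mu_\phi+r,-\mu_\phi+r,-2r)\overline{\lambda_\phi(m,r)}\lambda_\phi(n,r)}{L(\phi,1+3r)L(\phi,1-3r)L(\Ad^2\phi,1)}\,dr,\\
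\mathcal{E}^0_{\min}(F)&=-\frac{1}{12\pi}\int_{\Re(\mu)=0}\frac{F(\mu)\overline{\lambda_E(m,\mu)}\lambda_E(n,\mu)}{\prod_{j<k}|\zeta(1+\mu_j-\mu_k)|^2}\,d\mu.
\end{align*}
The completed spherical Whittaker function is the entire function of $\mu$ given by
\begin{equation}
\label{eq:Whitt}
\begin{aligned}
W^{0*}(y,\mu)&=\frac{1}{4\pi^2}\iint(\pi y_1)^{1-s_1}(\pi y_2)^{1-s_2}G^0(s,\mu)\frac{ds_1\,ds_2}{(2\pi i)^2},\\
G^0(s,\mu)&=\frac{\prod_{j=1}^3\Gamma\left(\frac{s_1-\mu_j}{2}\right)\Gamma\left(\frac{s_2+\mu_j}{2}\right)}{\Gamma\left(\frac{s_1+s_2}{2}\right)},
\end{aligned}
\end{equation}
with vertical contours to the right of all poles.
With $\cosmu^0(\mu)=\frac{2}{\pi}\prod_{j<k}\cos\frac{\pi}{2}(\mu_j-\mu_k)$, define
\begin{align}
\label{eq:F0}
F_0(\mu)&=8\,\cosmu^0(\mu)\int_{(\R^+)^2}f(y)W^{0*}(y,-2\mu)\frac{dy_1\,dy_2}{(y_1y_2)^2},\\
\label{eq:F1}
F_1(\mu)&=\tan\frac{\pi}{2}(\mu_1-\mu_3)\tan\frac{\pi}{2}(\mu_2-\mu_3)\,F_0(\mu).
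\end{align}

\begin{thm}
\label{thm:Main}
Let $m,n\in\Z^2$ satisfy $m_1n_2,m_2n_1>0$, and let $f\in C_c^\infty((\R^+)^2)$.
Then the sum
\[ \mathcal{K}_L(f)=\sum_{c_1,c_2\in\N}\frac{S_{w_l}(\psi_m,\psi_n,c)}{c_1c_2}f\left(\frac{2\sqrt{m_1n_2c_2}}{c_1},\frac{2\sqrt{m_2n_1c_1}}{c_2}\right) \]
is given by
\begin{equation}
\label{eq:Main}
\mathcal{K}_L(f)=\mathcal{C}^0(F_0)+\mathcal{C}^1(F_1)+2\mathcal{E}^0_{\max}(F_0)+\mathcal{E}^0_{\min}(F_0)+2\mathcal{E}^1_{\max}(F_1),
\end{equation}
where all sums and integrals converge absolutely.
\end{thm}

\subsection{The constants}
Theorem \ref{thm:Main} is \cite[Theorem 5]{ArithI}, with the same hypotheses and with three absolute constants changed.
Our proof determines all the constants.
The following comparisons are cross-checks and are not used in it.
\begin{enumerate}
\item In \eqref{eq:F0}, the original has $16/\pi^4$ in place of $8$.
This comes from the identity
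\[ K^0_{w_l}(y,\mu)=A\,\cosmu^0(\mu)\sqrt{y_1y_2}\,W^{0*}((2\sqrt{y_1},2\sqrt{y_2}),2\mu), \]
quoted there with $A=\pi^5/2$.
By the asymptotics in \cite[Section 5.1]{ArithI} and the duplication and reflection formulae, the coefficient of $y_1^{1-\mu_3}y_2^{1+\mu_1}$ on the left is
\[ 8(2\pi)^{2(\mu_1-\mu_3)}\prod_{j<k}\Gamma(\mu_k-\mu_j)\cos\frac{\pi}{2}(\mu_j-\mu_k). \]
On the right it is $A/\pi$ times this, so $A=\pi$.

\item In \eqref{eq:F1}, the original has an extra factor $\frac12$.
The sequel \cite[Theorem 2]{ArithII} has no such factor.
With the kernels of \cite{ArithI} and $A=\pi$, its cuspidal and minimal parabolic terms agree with ours.

\item In \eqref{eq:Main}, the original gives $\mathcal{E}^0_{\max}$ the coefficient $1$.
The maximal parabolic terms of \cite{ArithII} are also half of ours.
To test the coefficient $2$, put $\mu=(r+it,r-it,-2r)$ in $\mathcal{E}^0_{\min}$ and count the three choices of the last coordinate.
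The $GL(2)$ spectrum then enters \eqref{eq:Main}, against $dr/i$, with the weights
\[ \sum_\phi\frac{1}{L(\Ad^2\phi,1)}+\frac{1}{2\pi}\int\frac{dt}{|\zeta(1+2it)|^2}, \]
which are those of the classical Kuznetsov formula.
\end{enumerate}

\section{The principal series}
\label{sect:PS}

Write $dx=dx_1\,dx_2\,dx_3$ and $d^\times y=dy_1\,dy_2/|y_1y_2|$.
We normalize Haar measure on $G$ in the coordinates of the big cell:
\begin{equation}
\label{eq:Haar}
dg=dx\,\frac{d^\times y}{|y_1y_2|^2}\,dx',\qquad g=xywx'.
\end{equation}
On $PGL(2,\R)$ we use the analogous measure $dx\,|y|^{-1}d^\times y\,dx'$.
Right translation is denoted by $R$.

Let $\chi=(\chi_1,\chi_2,\chi_3)$ be a triple of characters of $\R^\times$ with trivial product.
Write $\chi_j(t)=t^{\mu_j}$ for $t>0$, $\varepsilon_j=\chi_j(-1)$ and $\chi_{jk}=\chi_j/\chi_k$.
Holomorphy in $\chi$ means holomorphy in $\mu$ for fixed $\varepsilon$.
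We set $\chi(\diag(a_1,a_2,a_3))=\prod_j\chi_j(a_j)$ and
\[ I(\chi)=\{v\in C^\infty(G): v(xyg)=|y_1y_2|\chi(y)v(g)\}. \]
The pairing $\langle v,v'\rangle=\int_Uv(wx)v'(wx)\,dx$ between $I(\chi)$ and $I(\chi^{-1})$ is invariant.
When $\chi$ is unitary, $\langle v,\bar v\rangle$ is the square of our norm on $I(\chi)$.

The two Jacquet integrals are
\[ \Lambda_\chi(v)=\int_Uv(wx)\overline{\psi(x)}\,dx,\qquad\Lambda'_\chi(v')=\int_Uv'(wx)\psi(x)\,dx, \]
for $v\in I(\chi)$ and $v'\in I(\chi^{-1})$.
In terms of
\[ \nu_1=\Re(\mu_1-\mu_2),\qquad\nu_2=\Re(\mu_2-\mu_3), \]
the first converges absolutely for $\nu_1,\nu_2>0$ and the second for $\nu_1,\nu_2<0$.
A $\psi$-Whittaker functional is a continuous linear form $\ell$ with $\ell(R(x)v)=\psi(x)\ell(v)$.

\begin{thm}[{\cite[Theorem 15.4.1]{Wallach}, \cite{CHM}}]
\label{thm:Jacquet}
As distributions on $SO(3)$, the functionals $\Lambda_\chi$ and $\Lambda'_\chi$ extend to entire functions of $\chi$.
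For every $\chi$, they span the $\psi$-Whittaker functionals on $I(\chi)$ and the $\bar\psi$-Whittaker functionals on $I(\chi^{-1})$, respectively.
Every Whittaker functional on a closed subrepresentation of $I(\chi)$ extends to one on $I(\chi)$.
\end{thm}

For $\Phi\in C_c^\infty(G)$ and $v\in I(\chi)$, formula \eqref{eq:Haar} gives $R(\Phi)v(g)=\langle v,k_\chi(g,\cdot)\rangle$, where
\[ k_\chi(g,g')=\int_Y\int_U\Phi(g^{-1}xyg')\chi(y)\,dx\,\frac{d^\times y}{|y_1y_2|}. \]
Regard $\Lambda'_\chi$ as a distribution vector of $I(\chi)$.
Then $v_\chi=R(\Phi)\Lambda'_\chi$ is the smooth vector $v_\chi(g)=\Lambda'_\chi(k_\chi(g,\cdot))$, and the Bessel distribution of $I(\chi)$ is
\[ J_\chi(\Phi)=\Lambda_\chi(v_\chi). \]
The kernel $k_\chi$ is smooth, and entire in $\chi$.
By Theorem \ref{thm:Jacquet}, $v_\chi$ and $J_\chi(\Phi)$ are therefore entire in $\chi$.

Now fix $\alpha\in C_c^\infty(U)$ with $\int_U\alpha(x)\psi(x)\,dx=1$.
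Given $f$ as in Theorem \ref{thm:Main}, put $h(y)=f(2\sqrt{y_1},2\sqrt{y_2})$ on $Y^+$ and $h=0$ on the rest of $Y$.
Define $\Phi_f\in C_c^\infty(G)$ to vanish off the big cell, with
\begin{equation}
\label{eq:Phi}
\Phi_f(xywx')=\alpha(x)\,|y_1y_2|h(y)\,\alpha(x').
\end{equation}
We write $i^z=e^{\pi iz/2}$.
The following calculation is the core of the paper, and is carried out in Section \ref{sect:Local}.

\begin{prop}
\label{prop:Local}
For every $\chi$,
\[ J_\chi(\Phi_f)=4\,T(\chi)\int_{(\R^+)^2}f(y)W^{0*}(y,2\mu)\frac{dy_1\,dy_2}{(y_1y_2)^2}, \]
where
\[ T(\chi)=\varepsilon_2\prod_{j<k}\left(i^{\mu_j-\mu_k}+\varepsilon_j\varepsilon_k\,i^{\mu_k-\mu_j}\right). \]
\end{prop}

Both $T(\chi)$ and $W^{0*}(y,2\mu)$ are unchanged when the $\chi_j$ are permuted.

\section{The spectral expansion}
\label{sect:Spectral}

\subsection{Parseval's identity}
Langlands' spectral decomposition \cite[Chapter VI]{MW} states that, for $P_1,P_2\in C_c^\infty(\Gamma\bs G)$,
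\begin{equation}
\label{eq:Parseval}
\int_{\Gamma\bs G}P_1\overline{P_2}\,dg=\int\sum_v\left(\int_{\Gamma\bs G}P_1E_v\,dg\right)\overline{\left(\int_{\Gamma\bs G}P_2E_v\,dg\right)}\,d\Pi.
\end{equation}
Here $v$ runs over an orthonormal basis of $SO(3)$-finite vectors in the unitary representation $\Pi$, and $E_v$ is the corresponding automorphic form, a Hecke eigenfunction.
The representations and the measure $d\Pi$ are as follows.
\begin{enumerate}
\item[(a)] The cuspidal representations, with counting measure.
\item[(b)] The representations induced from $\sigma\otimes|\det|^r$ on the Levi subgroup $\{\diag(g,1)\}\cong GL(2,\R)$, with measure $2\,dr/(2\pi i)$.
Here $\Re(r)=0$, and $\sigma$ runs over the cuspidal representations in $L^2(PGL(2,\Z)\bs PGL(2,\R))$.
\item[(c)] The $I(\chi)$ with $\varepsilon=(1,1,1)$ and $\Re(\mu)=0$, with measure $\frac16\,d\mu/(2\pi i)^2$.
\item[(d)] The constants and the Eisenstein series induced from constants on $GL(2)$.
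These have no non-degenerate Fourier coefficients and will not contribute.
\end{enumerate}
In (b) and (c), the Eisenstein series $E_v$ is summed over $(\Gamma\cap Q)\bs\Gamma$, where $Q$ is the parabolic subgroup.
The induced norm is taken with Lebesgue measure on the opposite unipotent radical.
The measure $d\Pi$ is then the Fourier dual of the measure on the connected center of the Levi subgroup, divided by the order of the relative Weyl group.
That order is $1$ in (b) and $6$ in (c).
The factor $2$ in (b) arises because $\diag(z,z,1)$, with measure $dz/z$, acts by $z^{2r}$.

Each $\Pi$ has the $\psi$-Whittaker functional $\ell_\Pi(v)=\int_{U(\Z)\bs U}E_v(x)\overline{\psi(x)}\,dx$ on its smooth vectors $\Pi^\infty$.
The Hecke eigenvalues $\lambda_\Pi(m)=\lambda_\Pi(|m_1|,|m_2|)$ are normalized by
\begin{equation}
\label{eq:Hecke}
\int_{U(\Z)\bs U}E_v(xm^{-1})\overline{\psi_m(x)}\,dx=\frac{\lambda_\Pi(m)}{|m_1m_2|}\,\ell_\Pi(v).
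\end{equation}

The representations in (a)--(c) are irreducible and generic.
Hence each is fully induced, either from a character of $Y$ or from a twist of a discrete series of $GL(2,\R)$ of weight $d\ge2$ \cite{Vogan}.
That discrete series embeds in a principal series of $GL(2,\R)$.
So in every case there is a closed embedding $\iota:\Pi^\infty\to I(\chi)$, where, according to the minimal weight $d$ of $\Pi$,
\begin{equation}
\label{eq:Types}
\begin{aligned}
d=0:&\quad\varepsilon=(1,1,1),\\
d=1:&\quad\varepsilon=(-1,-1,1),\\
d\ge2:&\quad\mu_1-\mu_2=d-1,\quad\varepsilon_1\varepsilon_2=(-1)^d.
\end{aligned}
\end{equation}
For $d\le1$, the map $\iota$ is an isomorphism and $\mu$ is the spectral parameter, ordered as in \cite{WeylI}.
Unitarity then makes $\bar\chi$ a permutation of $\chi^{-1}$.
In (b), the forms $\phi\in\mathcal{S}_2^d$ give weight $d\in\{0,1\}$ and $\mu=(\mu_\phi+r,-\mu_\phi+r,-2r)$, while holomorphic forms give $d\ge2$.

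\subsection{The arithmetic weights}
Let $\xi_\Pi$ be the distribution vector of $\Pi$ defined by $(v,\xi_\Pi)=\ell_\Pi(v)$, and put
\[ \mathcal{B}_\Pi(\Phi)=\ell_\Pi(\Pi(\Phi)\xi_\Pi). \]
The map $\iota$ extends to distribution vectors by duality, and $\iota\xi_\Pi$ is a $\bar\psi$-Whittaker functional on $I(\chi^{-1})$.
Theorem \ref{thm:Jacquet} gives $\ell_\Pi=\kappa\,\Lambda_\chi\circ\iota$ and $\iota\xi_\Pi=\kappa'\Lambda'_\chi$ for some scalars $\kappa,\kappa'$.
Consequently
\begin{equation}
\label{eq:BtoJ}
\mathcal{B}_\Pi(\Phi)=\omega_\Pi\,J_\chi(\Phi),\qquad\omega_\Pi=\kappa\kappa'.
\end{equation}
If $\chi$ is unitary and $\iota$ is isometric, then $\omega_\Pi=|\kappa|^2$, the squared modulus of the first Fourier coefficient.
We need the value of $\omega_\Pi$ only for $d\le1$.

For cusp forms it is given by the Rankin--Selberg formula for the Petersson norm.
We use the version in \cite[(1.2), Sections 2.5 and 4]{LM}, which is normalized by Jacquet integrals.
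Let $k\in\{2,3\}$, and let $\sigma$ be a cuspidal representation for $PGL(k,\Z)$ which is a principal series at infinity.
With $\omega_\sigma$ defined as above, the formula is
\begin{equation}
\label{eq:RS}
\omega_\sigma=\frac{\zeta(2)\cdots\zeta(k)}{\vol(PGL(k,\Z)\bs PGL(k,\R))\,L(\Ad^2\sigma,1)}=\frac{1}{k\,L(\Ad^2\sigma,1)}.
\end{equation}
For the second equality, note that our Haar measures come from the integral invariant volume forms, and that $PGL(k)$ has Tamagawa number $k$.
The volume is thus $k\,\zeta(2)\cdots\zeta(k)$.

For Eisenstein series, unfolding and the Casselman--Shalika formula \cite[Chapter 7]{Shahidi} give
\[ \ell_\Pi=\frac{\kappa_\sigma}{L(\phi,1+3r)}\Lambda_\chi\quad\text{in (b)},\qquad\ell_\Pi=\frac{1}{\prod_{j<k}\zeta(1+\mu_j-\mu_k)}\Lambda_\chi\quad\text{in (c)}. \]
In (b), the representation $\sigma$ generated by $\phi$ is identified isometrically with a principal series, and $\Pi$ with $I(\chi)$ by induction in stages.
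The scalar $\kappa_\sigma$ is the ratio of $\ell_\sigma$ to the $GL(2)$ Jacquet integral, so that $|\kappa_\sigma|^2=\omega_\sigma$.
Thus for $d\le1$ the weights $\omega_\Pi$ in (a), (b) and (c) are
\begin{equation}
\label{eq:Weights}
\frac{1}{3L(\Ad^2\varphi,1)},\qquad\frac{1}{2L(\Ad^2\phi,1)|L(\phi,1+3r)|^2},\qquad\frac{1}{\prod_{j<k}|\zeta(1+\mu_j-\mu_k)|^2}.
\end{equation}

\section{The arithmetic Kuznetsov formula}

We deduce Theorem \ref{thm:Main} from Proposition \ref{prop:Local}.
By linearity we may take $f$ to be real.
For $\Phi\in C_c^\infty(G)$, let $K_\Phi(g,g')=\sum_{\gamma\in\Gamma}\Phi(g^{-1}\gamma g')$ and
\[ D(\Phi)=|m_1m_2n_1n_2|\iint_{(U(\Z)\bs U)^2}K_\Phi(xm^{-1},x'n^{-1})\overline{\psi_m(x)}\psi_n(x')\,dx\,dx'. \]

\subsection{The arithmetic side}
Only elements $\gamma$ of the big cell contribute to $D(\Phi_f)$, and $U(\Z)\times U(\Z)$ acts freely on them.
Write $\gamma=bawb'$ with $a\in Y$ and $b,b'\in U$.
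The lower left minors of $\gamma$ are non-zero integers, say of absolute values $c_1$ and $c_2$, and $a$ has coordinates $(\pm c_2/c_1^2,\pm c_1/c_2^2)$.

Unfold both integrals and substitute $u=mx^{-1}bm^{-1}$, $u'=nb'x'n^{-1}$.
The double coset of $\gamma$ contributes
\[ \frac{\overline{\psi_m(b)\psi_n(b')}}{|m_1m_2n_1n_2|}\int_U\int_U\Phi_f(uywu')\psi(u)\psi(u')\,du\,du'=\frac{\overline{\psi_m(b)\psi_n(b')}}{c_1c_2}\,h(y), \]
where
\[ y=mawn^{-1}w=\left(\pm\frac{m_1n_2c_2}{c_1^2},\pm\frac{m_2n_1c_1}{c_2^2}\right). \]
Since $m_1n_2,m_2n_1>0$ and $h$ is supported on $Y^+$, only $a=c^*$ survives.
Hence
\begin{equation}
\label{eq:Geom}
D(\Phi_f)=\overline{\mathcal{K}_L(f)}.
\end{equation}

\subsection{The spectral side}
We claim that for every $\Phi\in C_c^\infty(G)$,
\begin{equation}
\label{eq:Spec}
D(\Phi)=\int\lambda_\Pi(m)\overline{\lambda_\Pi(n)}\,\mathcal{B}_\Pi(\Phi)\,d\Pi,
\end{equation}
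where the integral is over (a)--(c) and converges absolutely.
By the Dixmier--Malliavin theorem \cite{DM}, $\Phi$ is a finite sum of convolutions $\Phi_1*\Phi_2^*$, with $\Phi_j\in C_c^\infty(G)$ and $\Phi_2^*(g)=\overline{\Phi_2(g^{-1})}$.
It suffices to treat one of them.
Define
\[ P_1(g)=|m_1m_2|\int_{U(\Z)\bs U}K_{\Phi_1}(xm^{-1},g)\overline{\psi_m(x)}\,dx, \]
and define $P_2$ in the same way from $\Phi_2$ and $n$.
Both lie in $C_c^\infty(\Gamma\bs G)$, and $D(\Phi_1*\Phi_2^*)=\int P_1\overline{P_2}\,dg$.
By \eqref{eq:Hecke}, $\int P_1E_v\,dg=\lambda_\Pi(m)\ell_\Pi(\Pi(\Phi_1)v)$, and similarly for $P_2$.
Moreover,
\[ \sum_v\ell_\Pi(\Pi(\Phi_1)v)\overline{\ell_\Pi(\Pi(\Phi_2)v)}=\bigl(\Pi(\Phi_2^*)\xi_\Pi,\Pi(\Phi_1^*)\xi_\Pi\bigr)=\mathcal{B}_\Pi(\Phi_1*\Phi_2^*). \]
So \eqref{eq:Spec} is \eqref{eq:Parseval}, and it converges absolutely by Cauchy--Schwarz.

Combining \eqref{eq:BtoJ}, \eqref{eq:Geom} and \eqref{eq:Spec}, we obtain
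\begin{equation}
\label{eq:Pre}
\mathcal{K}_L(f)=\int\overline{\lambda_\Pi(m)}\lambda_\Pi(n)\,\overline{\omega_\Pi J_\chi(\Phi_f)}\,d\Pi.
\end{equation}

\subsection{The individual weights}
It remains to insert \eqref{eq:Types} into Proposition \ref{prop:Local}.
For $d\ge2$, the product $T(\chi)$ has the factor
\[ i^{d-1}+(-1)^di^{1-d}=0, \]
so these representations drop out.
For $d=0$ and $d=1$, respectively, $T(\chi)$ equals
\[ 4\pi\,\cosmu^0(\mu)\qquad\text{and}\qquad4\pi\,\cosmu^0(\mu)\tan\frac{\pi}{2}(\mu_1-\mu_3)\tan\frac{\pi}{2}(\mu_2-\mu_3). \]
Both expressions are even in $\mu$.
Since $f$ is real and $\bar\chi$ is a permutation of $\chi^{-1}$,
\[ \overline{J_\chi(\Phi_f)}=J_{\bar\chi}(\Phi_f)=J_{\chi^{-1}}(\Phi_f)=2\pi F_d(\mu). \]
With the weights \eqref{eq:Weights}, the parts (a), (b) and (c) of \eqref{eq:Pre} now carry the constants
\[ \frac{2\pi}{3},\qquad\frac{2\pi}{2}\cdot\frac{2}{2\pi i}=\frac1i,\qquad\frac{2\pi}{6(2\pi i)^2}=-\frac{1}{12\pi}. \]
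This is \eqref{eq:Main}, and Theorem \ref{thm:Main} follows.

\section{The proof of Proposition \ref{prop:Local}}
\label{sect:Local}

Both sides are entire in $\mu$, so it is enough to prove the identity on the open set
\begin{equation}
\label{eq:Region}
0<\nu_1,\nu_2<\tfrac13.
\end{equation}

\subsection{An absolutely convergent integral}
Suppose first that $\nu_1,\nu_2<0$.
Then $\Lambda'_\chi$ is given by its integral, and \eqref{eq:Haar} yields the absolutely convergent formula
\[ v_\chi(g)=\int_G\Phi_f(z)\,\xi(gz)\,dz,\qquad\xi(xywx')=|y_1y_2|\chi(y)\psi(x'). \]
By \eqref{eq:Phi} and $\int\alpha\psi=1$, it follows that
\begin{equation}
\label{eq:Conv}
v_\chi(wx)=\int_U\alpha(u)V(xu)\,du,\qquad V(x)=\int_{Y^+}h(y)\,\xi(wxyw)\,\frac{d^\times y}{y_1y_2}.
\end{equation}

Put $x_4=x_1x_2-x_3$.
When $x_3x_4\ne0$, multiplying out shows that
\[ wxw=\begin{pmatrix}1/x_4&-x_2/x_3&1\\&-x_4/x_3&x_1\\&&x_3\end{pmatrix}w\begin{pmatrix}1&x_2/x_3&1/x_3\\&1&x_1/x_4\\&&1\end{pmatrix}. \]
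Now multiply on the right by $wyw$ and move it past the last matrix.
This scales $x_2/x_3$ by $y_1$ and $x_1/x_4$ by $y_2$.
Therefore
\begin{equation}
\label{eq:V}
V(x)=\varepsilon_2\frac{\chi_{32}(x_3)\chi_{21}(x_4)}{|x_3x_4|}H(p),\qquad p=\left(\frac{x_2}{x_3},\frac{x_1}{x_4}\right),
\end{equation}
where
\[ H(p)=\int_{Y^+}h(y)\,y_1^{-\mu_3}y_2^{\mu_1}e(p_1y_1+p_2y_2)\,d^\times y. \]
The function $H$ is the Fourier transform of a smooth function of compact support.
It thus decays rapidly in $p$, locally uniformly in $\mu$.
We use \eqref{eq:V} to define $V$ for all $\chi$.

Substitute $x_3=tx_1x_2$, so that $x_4=(1-t)x_1x_2$.
Then
\begin{equation}
\label{eq:Vdx}
V(x)\,dx=\varepsilon_2\,\chi_{31}(x_1x_2)\chi_{32}(t)\chi_{21}(1-t)\,H\left(\frac{1}{tx_1},\frac{1}{(1-t)x_2}\right)\frac{dx_1\,dx_2\,dt}{|x_1x_2\,t(1-t)|}.
\end{equation}
Replacing the variables $x_1,x_2$ by $p_1,p_2$ gives
\begin{equation}
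\label{eq:L1}
\int_U|V(x)|\,dx=\int_\R|t|^{\nu_1-1}|1-t|^{\nu_2-1}dt\int_{\R^2}|H(p)|\,|p_1p_2|^{\nu_1+\nu_2-1}dp.
\end{equation}
This is finite when $\nu_1,\nu_2>0$ and $\nu_1+\nu_2<1$.

Next let $\mu$ range over a compact subset of the convex region $\nu_1,\nu_2<\frac13$, and $x$ over a compact subset of $U$.
By \eqref{eq:V},
\[ V(x)\ll|x_3x_4|^{-4/3}(1+\|p\|)^{-10}. \]
The right side is integrable on $U$, by the computation \eqref{eq:L1} with $\nu_1=\nu_2=\frac13$.
Hence $\int_U\alpha(u)V(xu)\,du$ is holomorphic on this region, and the first identity in \eqref{eq:Conv} holds throughout it by analytic continuation.

In particular, that identity holds on \eqref{eq:Region}.
There $\Lambda_\chi$ is given by its integral and $V\in L^1(U)$, so Fubini's theorem gives
\begin{equation}
\label{eq:JV}
J_\chi(\Phi_f)=\int_U\int_U\alpha(u)V(xu)\overline{\psi(x)}\,du\,dx=\int_UV(x)\,e(-x_1-x_2)\,dx.
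\end{equation}

\subsection{The gamma integrals}
From now on assume \eqref{eq:Region}, which implies $|\Re(\mu_j)|<\frac13$ for each $j$.
All $s$-integrals are over $\Re(s_1)=\Re(s_2)=\frac13$.
Mellin inversion reads
\[ h(y)=\iint\hat h(s)y_1^{s_1}y_2^{s_2}\frac{ds}{(2\pi i)^2},\qquad\hat h(s)=\int_{Y^+}h(y)y_1^{-s_1}y_2^{-s_2}d^\times y, \]
and $\hat h$ decays rapidly on the contour.
For $\Re(z)>0$ and real $q\ne0$, as $\eta\to0^+$,
\begin{equation}
\label{eq:Euler}
\int_0^\infty u^{z-1}e(qu)e^{-2\pi\eta u}du=\frac{\Gamma(z)}{(2\pi(\eta-iq))^z}\longrightarrow\frac{\Gamma(z)}{|2\pi q|^z}\,i^{z\sgn q}.
\end{equation}
For fixed $q$ and $\Re(z)$, Stirling's formula bounds the middle term polynomially in $\Im(z)$, uniformly in $\eta$.
The limit may therefore be taken under any integral against $\hat h(s)$.
Inserting $e^{-2\pi\eta(y_1+y_2)}$ in the definition of $H$, we find for $p_1p_2\ne0$ that
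\[ H(p)=\iint\hat h(s)\frac{\Gamma(s_1-\mu_3)\Gamma(s_2+\mu_1)}{|2\pi p_1|^{s_1-\mu_3}|2\pi p_2|^{s_2+\mu_1}}\,i^{(s_1-\mu_3)\sgn p_1+(s_2+\mu_1)\sgn p_2}\frac{ds}{(2\pi i)^2}. \]

Put this into \eqref{eq:Vdx} and \eqref{eq:JV}, together with a factor $e^{-2\pi\eta(|x_1|+|x_2|)}$.
As $V\in L^1(U)$, we recover $J_\chi(\Phi_f)$ when $\eta\to0^+$.
The powers of the real variables are
\[ |x_1|^{s_1-\mu_1-1}|x_2|^{s_2+\mu_3-1}|t|^{z_1-1}|1-t|^{z_2-1},\qquad z_1=s_1-\mu_2,\quad z_2=s_2+\mu_2. \]
We have $\Re(z_1),\Re(z_2)>0$ and $\Re(z_1+z_2)=\frac23$, so for $\eta>0$ the whole integral converges absolutely.

Integrate over $x_1$ and $x_2$ using \eqref{eq:Euler}, and let $\eta\to0^+$.
Changing the sign of $x_j$ inverts the associated power of $i$ and introduces the factor $\chi_{31}(-1)=\varepsilon_2$.
So, writing
\[ C(z)=i^z+\varepsilon_2i^{-z}, \]
the two signs of $x_1$ together give $C(\mu_1-\mu_3)$ if $t>0$, and $C(-2s_1-\mu_2)$ if $t<0$.
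The two signs of $x_2$ give $C(\mu_1-\mu_3)$ if $t<1$, and $C(\mu_2-2s_2)$ if $t>1$.
The characters of $t$ and $1-t$ supply the sign $\varepsilon_1$ for $t<0$ and $\varepsilon_3$ for $t>1$.
Hence
\begin{equation}
\label{eq:JM}
\begin{aligned}
J_\chi(\Phi_f)=\varepsilon_2C(\mu_1-\mu_3)\iint&\frac{\hat h(s)}{(2\pi)^{2s_1+2s_2}}\,\Gamma(s_1-\mu_1)\Gamma(s_1-\mu_3)\\
&\times\Gamma(s_2+\mu_1)\Gamma(s_2+\mu_3)\,M(s)\frac{ds}{(2\pi i)^2},
\end{aligned}
\end{equation}
where, with $d\beta=|t|^{z_1-1}|1-t|^{z_2-1}dt$,
\[ M(s)=C(\mu_1-\mu_3)\int_0^1d\beta+\varepsilon_1C(-2s_1-\mu_2)\int_{-\infty}^0d\beta+\varepsilon_3C(\mu_2-2s_2)\int_1^\infty d\beta. \]

\subsection{The beta integrals}
The three integrals are $B(z_1,z_2)$, $B(z_1,1-z_1-z_2)$ and $B(z_2,1-z_1-z_2)$.
Put $z=-3\mu_2$.
The reflection formula and the relation $\varepsilon_3C(-u)=\varepsilon_1C(u)$ give
\[ \frac{M(s)}{B(z_1,z_2)}=C(\mu_1-\mu_3)+\varepsilon_1\frac{C(z-2z_1)\sin\pi z_2+C(z+2z_2)\sin\pi z_1}{\sin\pi(z_1+z_2)}. \]
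The last fraction equals $C(z)$, because
\[ e^{\mp\pi iz_1}\sin\pi z_2+e^{\pm\pi iz_2}\sin\pi z_1=\sin\pi(z_1+z_2). \]
Thus $M(s)/B(z_1,z_2)$ does not depend on $s$.
Since $z=(\mu_1-\mu_2)-(\mu_2-\mu_3)$, it factors as
\[ C(\mu_1-\mu_3)+\varepsilon_1C(z)=\left(i^{\mu_1-\mu_2}+\varepsilon_3i^{\mu_2-\mu_1}\right)\left(i^{\mu_2-\mu_3}+\varepsilon_1i^{\mu_3-\mu_2}\right). \]
Its product with $\varepsilon_2C(\mu_1-\mu_3)$ is $T(\chi)$.

Finally, $B(z_1,z_2)=\Gamma(s_1-\mu_2)\Gamma(s_2+\mu_2)/\Gamma(s_1+s_2)$ completes the four gamma factors in \eqref{eq:JM} to $G^0(2s,2\mu)$.
Therefore
\[ J_\chi(\Phi_f)=T(\chi)\iint\frac{\hat h(s)}{(2\pi)^{2s_1+2s_2}}\,G^0(2s,2\mu)\frac{ds}{(2\pi i)^2}. \]
By the definition of $h$ and by \eqref{eq:Whitt},
\begin{align*}
\frac{\hat h(s)}{(2\pi)^{2s_1+2s_2}}&=4\int_{(\R^+)^2}f(y)(\pi y_1)^{-2s_1}(\pi y_2)^{-2s_2}\,d^\times y,\\
\frac{W^{0*}(y,2\mu)}{y_1y_2}&=\iint(\pi y_1)^{-2s_1}(\pi y_2)^{-2s_2}G^0(2s,2\mu)\frac{ds}{(2\pi i)^2}.
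\end{align*}
The function $G^0$ decays exponentially on the contour, so we may interchange the $y$- and $s$-integrals.
This proves Proposition \ref{prop:Local}. \qed

\end{document}
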